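\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\textbf{Limit laws of maximal Birkhoff sums for circle rotations via subadditivity}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} continued fraction, Gauss map, Ostrowski map, subadditive ergodic theorem, stable law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We give a short proof of Borda's joint limit law for the maximum and the minimum of $S_N(\alpha)=\sum_{n=1}^N(\{n\alpha\}-1/2)$, $0\le N<M$, with a random $\alpha$. Up to a bounded error, these extreme values are subadditive over the Gauss map, so Kingman's ergodic theorem can take the place of the quantum modular forms used in the original proof. The argument covers exponential moments as well.
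\end{abstract}

\section{Introduction}

The purpose of this paper is to derive the limit law for the extreme values of the Birkhoff sum $S_N(\alpha)=\sum_{n=1}^N(\{n\alpha\}-1/2)$ from a subadditivity property. Here $\{x\}=x-\lfloor x\rfloor$. It has been known since the work of Hardy and Littlewood \cite{HL} and Ostrowski \cite{OS} that the size of this sum is governed by the continued fraction $\alpha=[0;a_1,a_2,\ldots]$. We write $p_k/q_k$ for the convergents, and $T\alpha=\{1/\alpha\}$ for the Gauss map.

The partial quotients of a random $\alpha$ have heavy tails, and this leads to stable laws of index $1$. Kesten \cite{KE} obtained a Cauchy limit when $\alpha$ and the starting point of the orbit are both random, and Dolgopyat and Sarig \cite{DS} obtained one when $\alpha$ and $N$ are random. For a fixed quadratic irrational and a random $N$, the limit is Gaussian by a result of Beck \cite{BE}.

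The extreme values were treated by Borda \cite[Theorem 1]{BO1}. Let $\mathrm{Stab}(1,\pm1)$ be the law whose characteristic function is $\exp(-|x|\mp\frac{2i}{\pi}x\log|x|)$. The symbols $\otimes$ and $\overset{d}{\to}$ stand for the product of measures and convergence in distribution.

\begin{thm}[Borda]\label{main}
There is a constant $D_\infty\in\mathbb{R}$ with the following property. Put $E_M=\frac{3}{4\pi^2}\log M\log\log M+D_\infty\log M$ and $\sigma_M=\frac{3}{8\pi}\log M$. If $\alpha\in[0,1]$ is random with an absolutely continuous law $\mu$, then as $M\to\infty$,
\[
\left(\frac{\displaystyle\max_{0\le N<M}S_N(\alpha)-E_M}{\sigma_M},\ \frac{\displaystyle\min_{0\le N<M}S_N(\alpha)+E_M}{\sigma_M}\right)\overset{d}{\to}\mathrm{Stab}(1,1)\otimes\mathrm{Stab}(1,-1).
\]
\end{thm}

To see where the difficulty lies, consider the estimate
\begin{equation}\label{crude}
\max_{0\le N<q_k}S_N(\alpha)=\frac18\sum_{j\le k,\ j\text{ even}}a_j+O(k).
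\end{equation}
Results of this kind are classical, see Schoissengeier \cite{SCH}. For $q_k\approx M$, however, the error term typically has the same order as $\sigma_M$. What has to be shown is that it obeys a law of large numbers.

The proof in \cite{BO1}, the only one we are aware of, does this by comparing the maximum at a rational $r$ with the maximum at $T^2r$. Their difference $h_\infty(r)$ is shown to have an almost everywhere continuous extension, in analogy with Zagier's continuity conjecture for a quantum modular form. This takes a concentration estimate for Ostrowski digits, a factorization at large partial quotients, and a matching of the digits for $r$ and $T^2r$. Birkhoff's theorem is then applied to smooth majorants and minorants. The parallel limit law for the indicator of a rational interval \cite{BO2} rests instead on an explicit formula for the extreme values.

We do not construct such a function. We split $N$ into two parts, and show that $S_N$ splits accordingly with an error of at most $8$. This makes the remainder in \eqref{crude} subadditive up to a constant, and the law of large numbers follows from Kingman's theorem. The gain is that a one-sided inequality with a bounded error is enough, whereas continuity requires two-sided estimates with errors tending to zero. The probabilistic part also becomes shorter, because we decouple the partial quotients one at a time and need only the characteristic function of $a_1$.

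The closest precedent is \cite[Section 5]{BO1}, where approximate additivity along the period of a quadratic irrational is combined with Fekete's lemma; see also \cite{AB} for Sudler products. Our argument carries this idea over to almost every $\alpha$. Its starting point is a signed version of a reciprocity formula of the type used by Hardy and Littlewood \cite{HL}; the unsigned formula and its iterate can be found in Kunik \cite[Section 2]{KU}. We choose the sign so that the iteration follows the Ostrowski map $(\alpha,u)\mapsto(T\alpha,\{u/\alpha\})$ of Ito \cite{IT}. The splitting of $N$ is then the usual truncation of the expansion generated by this map, see Berth\'e and Lee \cite[Section 2.1]{BL}.

Section \ref{statements} contains the law of large numbers, a more general form of Theorem \ref{main}, and the three standard results that we quote. Sections \ref{Fsection} and \ref{limitsection} contain the proofs.

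\section{Subadditivity and limit laws}\label{statements}

Exponential moments require almost no extra work, so we include them. As in \cite{BO1}, let
\[
\log J_{p,M}(\alpha)=\frac1p\log\sum_{0\le N<M}e^{pS_N(\alpha)},\qquad -\infty\le p\le\infty,\ p\ne0.
\]
Expressions of this form are read as limits when $p=\pm\infty$. Thus $\log J_{\infty,M}$ is the maximum and $\log J_{-\infty,M}$ is the minimum in Theorem \ref{main}. For a sign $\varepsilon\in\{1,-1\}$, put
\[
A_k(\alpha,\varepsilon)=\sum_{1\le j\le k,\ (-1)^j=\varepsilon}a_j .
\]

\begin{thm}\label{lln}
For every $0<p\le\infty$ there is a constant $c_p\in\mathbb{R}$ such that for a.e.\ $\alpha$ and both signs $\varepsilon$,
\[
\varepsilon\log J_{\varepsilon p,q_k}(\alpha)=\frac18A_k(\alpha,\varepsilon)+c_pk+o(k)\qquad\text{as }k\to\infty.
\]
\end{thm}

From this we deduce the limit law of \cite[Theorem 8]{BO1}. With $\gamma$ denoting Euler's constant, define for $p\neq0$
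\[
\begin{split}
D_p&=\mathrm{sgn}(p)\left(\frac{12\log2}{\pi^2}\,c_{|p|}-\frac{3}{4\pi^2}\Big(\gamma+\log\frac\pi3\Big)\right),\\
E_{p,M}&=\mathrm{sgn}(p)\frac{3}{4\pi^2}\log M\log\log M+D_p\log M.
\end{split}
\]

\begin{thm}\label{general}
Let $0<p\le\infty$ and $-\infty\le p'<0$. If $\alpha\in[0,1]$ is random with an absolutely continuous law $\mu$, then as $M\to\infty$,
\[
\left(\frac{\log J_{p,M}(\alpha)-E_{p,M}}{\sigma_M},\ \frac{\log J_{p',M}(\alpha)-E_{p',M}}{\sigma_M}\right)\overset{d}{\to}\mathrm{Stab}(1,1)\otimes\mathrm{Stab}(1,-1).
\]
\end{thm}
\noindent Since $E_{-p,M}=-E_{p,M}$, the choice $p=\infty$, $p'=-\infty$ gives Theorem \ref{main}.

\begin{remark}
The limit law determines $D_p$, so this is the same number as in \cite{BO1}. There it is written as an integral involving a function $h_p$, while here it comes from the infimum in Kingman's theorem. We do not reprove that integral formula or the continuity of $h_p$, which is of interest in its own right.
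\end{remark}

Let $\nu$ be the Gauss measure, with density $1/((1+x)\log2)$ on $[0,1]$. It is $T$-invariant, and $\nu(a_j\ge n)=\log(1+1/n)/\log2$. Let $\mathbb{E}$ be the expectation with respect to $\nu$, and $\mathrm{Cov}(U,V)=\mathbb{E}(UV)-\mathbb{E}U\,\mathbb{E}V$. We quote the following three results.
\begin{enumerate}
\item[(A)] \emph{Kingman's theorem} \cite{KI}. Let $\tau$ be an ergodic measure preserving map of a probability space. Let $R_k$, $k\ge1$, be integrable functions such that $R_{k+\ell}\le R_k+R_\ell\circ\tau^k$ and $c=\inf_k k^{-1}\int R_k>-\infty$. Then $R_k/k\to c$ almost everywhere.

\item[(B)] \emph{The partial quotients are $\psi$-mixing at an exponential rate} \cite{IK}. That is, there are constants $K>0$ and $0<\rho<1$ such that
\[
|\mathrm{Cov}(U,V)|\le K\rho^m\,\mathbb{E}|U|\,\mathbb{E}|V|\qquad(n,m\ge1)
\]
for all bounded complex functions $U$ of $a_1,\ldots,a_n$ and $V$ of $a_{n+m},a_{n+m+1},\ldots$. In particular, $T$ is mixing and $T^2$ is ergodic.

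\item[(C)] \emph{The central limit theorem for denominators} \cite[Section 3.2.3]{IK}. Put $\lambda=\pi^2/(12\log2)$. Under $\nu$, the sequence $(\log q_k-\lambda k)/\sqrt k$ converges in distribution to a centered Gaussian.
\end{enumerate}

\section{The function $F_k$}\label{Fsection}

In this section we replace $\varepsilon\log J_{\varepsilon p,q_k}$ by a function $F_k$ which is better adapted to the Gauss map, and prove Theorem \ref{lln}. Let $\alpha\in(0,1)$ be irrational, and set $\alpha_j=T^j\alpha$. Then $1/\alpha_{j-1}=a_j+\alpha_j$, and hence $\alpha_{j-1}\alpha_j<1/2$.

Extend $S_N(\alpha)$ to all $N\in\mathbb{Z}$ by the rules $S_0=0$ and $S_N-S_{N-1}=\{N\alpha\}-1/2$. Since $\{-n\alpha\}=1-\{n\alpha\}$ for $n\ne0$, we have $S_{-N}=S_{N-1}+1/2$ for $N\ge1$. Consequently,
\begin{equation}\label{symmetry}
|S_{-N}(\alpha)-S_N(\alpha)|\le1.
\end{equation}

\subsection{Reciprocity}

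Define
\[
f(\alpha,u)=\frac{u(1-\alpha-u)}{2\alpha},\qquad 0\le u\le1.
\]

\begin{lem}\label{reciprocity}
Given $N\in\mathbb{Z}$, let $N'=-\lfloor N\alpha\rfloor$, $u=\{N\alpha\}$ and $u'=\{N'\alpha_1\}$. Then $u'=\{u/\alpha\}$, and
\[
S_N(\alpha)+S_{N'}(\alpha_1)=u'-f(\alpha,u).
\]
\end{lem}

\begin{proof}
The first claim holds because $u/\alpha=N+N'/\alpha\equiv N'\alpha_1\pmod1$. In the second, both sides vanish at $N=0$, so it suffices to compare their increments from $N-1$ to $N$.

If $u\ge\alpha$, the triple $(N',u,u')$ is preceded by $(N',u-\alpha,u')$. The increment on the left is $u-1/2$, and on the right it is $f(\alpha,u-\alpha)-f(\alpha,u)=u-1/2$.

If $u<\alpha$, then $u'=u/\alpha$, and the preceding triple is $(N'+1,u+1-\alpha,w)$ with $w=\{(N'+1)\alpha_1\}$. The increment on the left is $(u-1/2)-(w-1/2)=u-w$, and on the right it is
\[
\frac u\alpha-w+f(\alpha,u+1-\alpha)-f(\alpha,u)=\frac u\alpha-w-\frac{u(1-\alpha)}{\alpha}=u-w.\qedhere
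\]
\end{proof}

To iterate the lemma, put $N_0=N$, $N_j=-\lfloor N_{j-1}\alpha_{j-1}\rfloor$ and $u_j=u_j(N)=\{N_j\alpha_j\}$. Then $u_j=\{u_{j-1}/\alpha_{j-1}\}$, and for all $k\ge1$,
\begin{equation}\label{iterate}
S_N(\alpha)=(-1)^kS_{N_k}(\alpha_k)+\sum_{j=1}^k(-1)^j\big(f(\alpha_{j-1},u_{j-1})-u_j\big).
\end{equation}
Let $I_k(\alpha)=\{N\in\mathbb{Z}:N_k=0\}$ be the set of integers for which the process ends within $k$ steps.

\begin{lem}\label{interval}
Let $k\ge1$, and write $\{k-1,k\}=\{r,s\}$ with $r$ even and $s$ odd.
\begin{enumerate}
\item[(i)] We have $I_k(\alpha)=\mathbb{Z}\cap(-q_r,q_s]$.
\item[(ii)] Suppose that $v_0,\ldots,v_k\in[0,1)$ satisfy $v_k=0$ and $v_{j-1}\in\alpha_{j-1}(v_j+\mathbb{Z})$ for $1\le j\le k$. Then some $N\in I_k(\alpha)$ has $u_j(N)=v_j$ for $0\le j\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use induction, starting from $I_1(\alpha)=\{0,\ldots,a_1\}$. Let $k\ge2$. The denominator of the $(j-1)$st convergent to $\alpha_1$ is $p_j$, so $I_{k-1}(\alpha_1)=\mathbb{Z}\cap(-p_s,p_r]$. Therefore
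\[
N\in I_k(\alpha)\iff -p_s<-\lfloor N\alpha\rfloor\le p_r\iff -p_r/\alpha\le N<p_s/\alpha.
\]
Both $q_r\alpha-p_r$ and $p_s-q_s\alpha$ lie in $(0,\alpha)$, so the last condition says that $-q_r<N\le q_s$.

(ii) Work backwards from $N_k=0$, setting $N_{j-1}=(v_{j-1}-N_j)/\alpha_{j-1}$. If $N_j$ is an integer with $\{N_j\alpha_j\}=v_j$, then $N_{j-1}\equiv v_j-N_j\alpha_j\equiv0\pmod1$. Moreover, $N_{j-1}\alpha_{j-1}$ has integer part $-N_j$ and fractional part $v_{j-1}$. Thus $N=N_0$ has the required properties.
\end{proof}

\subsection{The splitting lemma}

The next lemma is the source of subadditivity.

\begin{lem}\label{splitting}
Let $k\ge1$. To each $N\in\mathbb{Z}$ one can assign $N^*\in I_k(\alpha)$ so that the map $N\mapsto(N^*,N_k)$ is injective, and
\[
\big|S_N(\alpha)-S_{N^*}(\alpha)-(-1)^kS_{N_k}(\alpha_k)\big|\le8.
\]
\end{lem}

\begin{proof}
Set $\delta_k=u_k$, and $\delta_{j-1}=\alpha_{j-1}\delta_j$ for $1\le j\le k$. Since $u_j=\{u_{j-1}/\alpha_{j-1}\}$, we have $u_{j-1}\ge\alpha_{j-1}u_j$, and hence $0\le\delta_j\le u_j$ for all $j$. The numbers $v_j=u_j-\delta_j$ therefore lie in $[0,1)$. Also $v_k=0$, and $v_{j-1}/\alpha_{j-1}-v_j=u_{j-1}/\alpha_{j-1}-u_j\in\mathbb{Z}$. Let $N^*$ be the integer provided by Lemma \ref{interval}~(ii). The pair $(N^*,N_k)$ determines
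\[
\{N\alpha\}=\{N^*\alpha\}+\alpha_0\cdots\alpha_{k-1}\{N_k\alpha_k\},
\]
and so it determines $N$.

Now subtract formula \eqref{iterate} for $N^*$ from the same formula for $N$. As $|\partial f(\alpha,u)/\partial u|\le1/\alpha$ on $[0,1]$, the $j$th summands differ by at most $\delta_{j-1}/\alpha_{j-1}+\delta_j=2\delta_j$. Finally, $\delta_j\le1$ and $\delta_{j-2}\le\delta_j/2$ give $\sum_{j=1}^k2\delta_j\le8$.
\end{proof}

\subsection{Asymptotics of $F_k$}

One more lemma is needed, a version of \eqref{crude}. It will ensure that the limit in Kingman's theorem is finite.

\begin{lem}\label{size}
For $k\ge1$ and $\varepsilon=\pm1$, we have $\max_{N\in I_k(\alpha)}\varepsilon S_N(\alpha)=\frac18A_k(\alpha,\varepsilon)+O(k)$, where the implied constant is absolute.
\end{lem}

\begin{proof}
For $N\in I_k(\alpha)$, formula \eqref{iterate} and $1/\alpha_{j-1}=a_j+\alpha_j$ give
\[
\varepsilon S_N(\alpha)=\sum_{j=1}^k\varepsilon(-1)^j\,\frac{a_j}{2}\,u_{j-1}(1-u_{j-1})+O(k).
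\]
The upper bound follows from $0\le u(1-u)\le1/4$.

For the lower bound, we choose the $v_j$ in Lemma \ref{interval}~(ii) backwards from $v_k=0$. If $(-1)^j=\varepsilon$, let $v_{j-1}$ be a point of $\alpha_{j-1}(v_j+\mathbb{Z})$ nearest to $1/2$. Otherwise let $v_{j-1}=\alpha_{j-1}v_j$. In both cases $v_{j-1}\in[0,1)$, and its distance from $1/2$, respectively from $0$, is at most $\alpha_{j-1}<1/a_j$. For the resulting $N$, the $j$th summand is $a_j/8+O(1)$ in the first case and $O(1)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
Give the set of pairs $(\alpha,\varepsilon)$ the product of $\nu$ and the uniform measure on $\{1,-1\}$. The map $\tau(\alpha,\varepsilon)=(T\alpha,-\varepsilon)$ preserves this measure. It is also ergodic: a $\tau$-invariant function is a.e.\ constant for each sign because $T^2$ is ergodic, and the two constants agree because $\tau$ exchanges the signs. Define
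\[
F_k(\alpha,\varepsilon)=\frac1p\log\sum_{N\in I_k(\alpha)}e^{p\varepsilon S_N(\alpha)},\qquad R_k=F_k-\frac18A_k+8.
\]
The map of Lemma \ref{splitting} sends $I_{k+\ell}(\alpha)$ injectively into $I_k(\alpha)\times I_\ell(\alpha_k)$. Hence
\[
F_{k+\ell}\le F_k+F_\ell\circ\tau^k+8.
\]
Since $A_{k+\ell}=A_k+A_\ell\circ\tau^k$, it follows that $R_{k+\ell}\le R_k+R_\ell\circ\tau^k$.

If $p=\infty$, then $R_k=O(k)$ by Lemma \ref{size}. Passing to a finite $p$ increases $F_k$ by an amount between $0$ and $\frac1p\log|I_k(\alpha)|$. This bound is integrable, as $|I_k(\alpha)|\le2q_k\le2\prod_{j=1}^k(a_j+1)$. Thus (A) applies, and $R_k/k$ converges a.e.\ to a finite constant $c_p$.

It remains to return to nonnegative $N$. By Lemma \ref{interval}~(i), the map $N\mapsto\min\{|N|,q_k-1\}$ sends $I_k(\alpha)$ onto $\{0,\ldots,q_k-1\}$, and is at most three-to-one. By \eqref{symmetry} and $|S_{q_k}-S_{q_k-1}|\le1/2$, it changes $S_N(\alpha)$ by at most $1$. Therefore $\varepsilon\log J_{\varepsilon p,q_k}(\alpha)=F_k(\alpha,\varepsilon)+O(1+1/p)$, which completes the proof.
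\end{proof}

\section{Proof of the limit laws}\label{limitsection}

The stable law for sums of partial quotients goes back to L\'evy \cite{LE}, see also Heinrich \cite{HE}. The joint form below appears in \cite[Section 6.2]{BO1}. We prove it directly from (B) by a standard decoupling argument.

\begin{lem}\label{stable}
Let $s_k=\frac3\pi\lambda k=\frac{\pi k}{4\log2}$ and $b_k=\frac2\pi s_k(\log s_k-\gamma)$. If $\alpha$ has an absolutely continuous law $\mu$, then as $k\to\infty$,
\[
\left(\frac{A_k(\alpha,1)-b_k}{s_k},\ \frac{A_k(\alpha,-1)-b_k}{s_k}\right)\overset{d}{\to}\mathrm{Stab}(1,1)\otimes\mathrm{Stab}(1,1).
\]
\end{lem}

\begin{proof}
Let $g=\mathrm{d}\mu/\mathrm{d}\nu$. Replacing $g$ by another density changes the characteristic function of the vector by at most their distance in $L^1(\nu)$, uniformly in $k$. By approximation, we may thus assume that $g$ is a bounded function of $a_1,\ldots,a_d$ for some $d\ge1$.

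Fix $x_1,x_2\in\mathbb{R}$. Implied constants may depend on these numbers and on $g$. Put $t_j=x_1/s_k$ for even $j$ and $t_j=x_2/s_k$ for odd $j$, and let
\[
\varphi(t)=\mathbb{E}e^{ita_1},\qquad Y_j=e^{it_ja_j}-1,\qquad P_n=g\prod_{j=1}^ne^{it_ja_j}.
\]
From $|Y_j|\le\min\{2,|t_j|a_j\}$ and $\nu(a_j\ge n)\ll1/n$ we get $\mathbb{E}|Y_j|\ll\eta$, where $\eta=(\log k)/k$. Consider
\[
\Delta_n=\mathbb{E}P_n-\varphi(t_n)\mathbb{E}P_{n-1}=\mathrm{Cov}(P_{n-1},Y_n).
\]
Trivially $\Delta_n\ll\eta$. Let $m=\lfloor\sqrt k\rfloor$. For $n\ge d+m$ we have $\mathbb{E}|P_{n-1}-P_{n-m}|\ll m\eta$, so (B) with gaps $m$ and $1$ gives
\[
\Delta_n=\mathrm{Cov}(P_{n-m},Y_n)+\mathrm{Cov}(P_{n-1}-P_{n-m},Y_n)\ll\rho^m\eta+m\eta^2.
\]
As $\mathbb{E}P_0=1$ and $|\varphi|\le1$, we conclude that
\begin{equation}\label{decouple}
\Big|\mathbb{E}P_k-\prod_{j=1}^k\varphi(t_j)\Big|\le\sum_{n=1}^k|\Delta_n|\ll(d+m)\eta+k\rho^m\eta+km\eta^2\to0.
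\end{equation}

Next, summation by parts shows that for $0<|t|<1$,
\[
\varphi(t)-1=\frac{1-e^{-it}}{\log2}\sum_{n=1}^\infty e^{itn}\log\Big(1+\frac1n\Big).
\]
Here $\sum_ne^{itn}/n=-\log(1-e^{it})=-\log|t|+\frac{i\pi}2\mathrm{sgn}(t)+O(|t|)$, while $\sum_n(\log(1+1/n)-1/n)$ converges absolutely to $-\gamma$. Hence
\[
\varphi(t)=1-\frac1{\log2}\Big(\frac\pi2|t|+it\log|t|+i\gamma t\Big)+o(|t|)\qquad\text{as }t\to0.
\]
Each parity occurs $k/2+O(1)$ times, and $\log\varphi(t_j)=\varphi(t_j)-1+O(\eta^2)$. With the convention $0\log0=0$, we obtain
\[
\prod_{j=1}^k\varphi(t_j)=\prod_{\ell=1}^2\exp\Big(-|x_\ell|-\frac{2i}\pi x_\ell\log|x_\ell|+ix_\ell\frac{b_k}{s_k}+o(1)\Big).
\]
The characteristic function of the vector in the lemma is $e^{-i(x_1+x_2)b_k/s_k}\,\mathbb{E}P_k$. By \eqref{decouple}, it converges to that of $\mathrm{Stab}(1,1)\otimes\mathrm{Stab}(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
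As in \cite{BO1}, we trap $M$ between two convergent denominators. Let $k_\pm=\lfloor\lambda^{-1}\log M\pm(\log M)^{3/4}\rfloor$. By (C), the event $q_{k_-}\le M\le q_{k_+}$ has probability tending to $1$ under $\nu$, and by absolute continuity also under $\mu$.

For $k=k_\pm$ we have $\lambda k=\log M+O((\log M)^{3/4})$. Therefore $s_k/8\sim\sigma_M$, and
\[
\begin{split}
\frac{b_k}8+c_pk&=\frac3{4\pi^2}\log M\Big(\log\log M-\log\frac\pi3-\gamma\Big)+\frac{c_p}{\lambda}\log M+o(\log M)\\
&=E_{p,M}+o(\sigma_M).
\end{split}
\]
In the same way, $b_k/8+c_{|p'|}k=-E_{p',M}+o(\sigma_M)$. Define
\[
X_M(n)=\left(\frac{\log J_{p,n}(\alpha)-E_{p,M}}{\sigma_M},\ -\frac{\log J_{p',n}(\alpha)-E_{p',M}}{\sigma_M}\right).
\]
Theorem \ref{lln} holds $\mu$-a.e., so together with Lemma \ref{stable} it shows that both $X_M(q_{k_-})$ and $X_M(q_{k_+})$ converge in distribution to $\mathrm{Stab}(1,1)\otimes\mathrm{Stab}(1,1)$.

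Both coordinates of $X_M(n)$ are nondecreasing in $n$. Hence for every $y\in\mathbb{R}^2$, with inequalities read coordinatewise,
\[
\mu\big(X_M(q_{k_+})\le y\big)-o(1)\le\mu\big(X_M(M)\le y\big)\le\mu\big(X_M(q_{k_-})\le y\big)+o(1).
\]
Thus $X_M(M)$ has the same limit law. Changing the sign of the second coordinate proves Theorem \ref{general}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AB} C.\ Aistleitner and B.\ Borda: \textit{Quantum invariants of hyperbolic knots and extreme values of trigonometric products.} Math.\ Z.\ 302 (2022), 759--782.

\bibitem{BE} J.\ Beck: \textit{Probabilistic Diophantine Approximation.} Springer, Cham, 2014.

\bibitem{BL} V.\ Berth\'e and J.\ Lee: \textit{Dynamics of Ostrowski skew-product: I. Limit laws and Hausdorff dimensions.} arXiv:2108.06780.

\bibitem{BO1} B.\ Borda: \textit{Limit laws of maximal Birkhoff sums for circle rotations via quantum modular forms.} arXiv:2303.07796.

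\bibitem{BO2} B.\ Borda: \textit{Equidistribution of continued fraction convergents in $\mathrm{SL}(2,\mathbb{Z}_m)$ with an application to local discrepancy.} arXiv:2303.08504.

\bibitem{DS} D.\ Dolgopyat and O.\ Sarig: \textit{Quenched and annealed temporal limit theorems for circle rotations.} Ast\'erisque 415 (2020), 59--85.

\bibitem{HL} G.\ H.\ Hardy and J.\ E.\ Littlewood: \textit{Some problems of Diophantine approximation: the lattice-points of a right-angled triangle.} Proc.\ London Math.\ Soc.\ (2) 20 (1922), 15--36.

\bibitem{HE} L.\ Heinrich: \textit{Rates of convergence in stable limit theorems for sums of exponentially $\psi$-mixing random variables with an application to metric theory of continued fractions.} Math.\ Nachr.\ 131 (1987), 149--165.

\bibitem{IK} M.\ Iosifescu and C.\ Kraaikamp: \textit{Metrical Theory of Continued Fractions.} Kluwer, Dordrecht, 2002.

\bibitem{IT} S.\ Ito: \textit{Some skew product transformations associated with continued fractions and their invariant measures.} Tokyo J.\ Math.\ 9 (1986), 115--133.

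\bibitem{KE} H.\ Kesten: \textit{Uniform distribution mod 1.} Ann.\ of Math.\ 71 (1960), 445--471.

\bibitem{KI} J.\ F.\ C.\ Kingman: \textit{The ergodic theory of subadditive stochastic processes.} J.\ Roy.\ Statist.\ Soc.\ Ser.\ B 30 (1968), 499--510.

\bibitem{KU} M.\ Kunik: \textit{New insight into results of Ostrowski and Lang on sums of remainders using Farey sequences.} arXiv:1902.02995.

\bibitem{LE} P.\ L\'evy: \textit{Fractions continues al\'eatoires.} Rend.\ Circ.\ Mat.\ Palermo (2) 1 (1952), 170--208.

\bibitem{OS} A.\ Ostrowski: \textit{Bemerkungen zur Theorie der Diophantischen Approximationen.} Abh.\ Math.\ Sem.\ Univ.\ Hamburg 1 (1922), 77--98.

\bibitem{SCH} J.\ Schoissengeier: \textit{Absch\"atzungen f\"ur $\sum_{n\le N}B_1(n\alpha)$.} Monatsh.\ Math.\ 102 (1986), 59--77.

\end{thebibliography}

\end{document}
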